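\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\done}{\quad\rule{2mm}{2mm}}

\title{Maximum Antichains in the Refinement Order of Integer, Weighted and Set Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Order the partitions of $n$ by refinement. Those with a fixed number of parts form an antichain, called a level, and the level sizes follow the Gumbel law of Erd\H{o}s and Lehner. It is an old question whether some antichain is larger than every level. Canfield and Engel showed that it can be at most $e+o(1)$ times larger. We settle the asymptotic form of the question: the factor is $1+O(n^{-1/2}\log^4n)$, so a maximum antichain has about $\pi p(n)/(e\sqrt{6n})$ elements. We also find the asymptotic size of a maximum antichain for weighted partitions with $b_j\sim Aj^{\rho-1}$ types of parts of size $j$, for every $\rho\ge1$. The largest level is asymptotically optimal if $\rho\le2$, and it is beaten by a factor exponential in $\rho$ if $\rho$ is large. Finally, we give an asymptotic formula for the maximum antichain in Rota's original setting, the lattice of set partitions, where the order of magnitude was known.
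\end{abstract}

\section{Introduction and Statement of the Results}

Fix a sequence $b=\{b_j\}_{j\ge1}$ of positive integers. Call a pair $t=(j,i)$ with $1\le i\le b_j$ a \emph{species}, of size $|t|=j$ and type $i$. A weighted partition of $n$ is a multiset of species, its \emph{parts}, whose sizes add up to $n$. These partitions form a set $\mathcal P_b(n)$ with $p_b(n)$ elements, where
$$
\sum_{n\ge0}p_b(n)x^n=\prod_{j\ge1}(1-x^j)^{-b_j}.
$$
They are the states of energy $n$ of an ideal Bose gas. The choice $b_j\equiv1$ gives the $p(n)$ ordinary partitions. We assume throughout that
\begin{equation}\label{weights}
b_j\sim Aj^{\rho-1},\quad j\to\infty,
\end{equation}
for some $A>0$ and $\rho\ge1$. Let $L=L(n)$ solve $\sum_jjb_j/(e^{j/L}-1)=n$. Then
$$
L\sim\left(\frac{n}{A\Gamma(\rho+1)\zeta(\rho+1)}\right)^{1/(\rho+1)},\quad n\to\infty.
$$

A \emph{merge} replaces two parts by one part, of any type, whose size is the sum of their sizes. We write $\mu\le\lambda$ if a sequence of merges leads from $\mu$ to $\lambda$. This is the refinement order. It is graded by the number of parts $K$, and each \emph{level} $\{K=k\}$ is an antichain. Let $d_h(n)$ be the maximum size of a union of $h$ antichains, and let $M_h(n)$ be the sum of the $h$ largest level sizes. Clearly $d_h(n)\ge M_h(n)$. We put $d(n)=d_1(n)$ and $M(n)=M_1(n)$. The order has the \emph{Sperner property} if $d(n)=M(n)$.

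The levels are well understood. For ordinary partitions, conjugation exchanges $K$ with the largest part, and Erd\H{o}s and Lehner [10] proved that both have a Gumbel limit. Auluck et al. [3] gave the local form of this law, and Szekeres [18] showed that the level sizes are unimodal for large $n$. For weights satisfying the conditions of Meinardus [14], Mutafchiev extended the Gumbel law for the largest part in [16]. In [15] he found the limit laws of $K$, whose form depends on $\rho$. Our aim is to decide whether the peak of the distribution of $K$ also gives the size of the largest antichain.

Rota [17] asked this question for the lattice $\Pi_n$ of partitions of an $n$-element set, and Canfield [4] showed that the answer there is negative. Canfield and Harper [8] (lower bound) and Canfield [5] (upper bound) proved that the ratio of the maximum antichain to the largest level of $\Pi_n$ lies between two constant multiples of
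\begin{equation}\label{canfield}
n^a(\log n)^{-a-1/4},\qquad a=(2-e\log2)/4.
\end{equation}
For integer partitions the question has remained open; its history and partial results are given in [6]. To our knowledge, the best upper bound is $d(n)\le(e+o(1))M(n)$, due to Canfield and Engel [7]. Our main result shows that integer partitions, unlike set partitions, have the Sperner property asymptotically.

\begin{theorem}
For ordinary partitions,
$$
M(n)\le d(n)\le\left(1+O\left(\frac{\log^4n}{\sqrt n}\right)\right)M(n),
\qquad d(n)\sim\frac{\pi\,p(n)}{e\sqrt{6n}}.
$$
\end{theorem}

The next two theorems cover all weights (\ref{weights}). If $\rho<2$, let $\sigma=L$ and let $\varphi$ be the density of $\sum_t(\xi_t-1)/|t|$, where the $\xi_t$ are independent standard exponential variables indexed by the species. If $\rho=2$, let $\sigma=L\sqrt{A\log L}$ and let $\varphi$ be the standard normal density.

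\begin{theorem}
If $1\le\rho\le2$, then $d_h(n)/M_h(n)\to1$ as $n\to\infty$, uniformly in $h\ge1$. Moreover, $d(n)\sim p_b(n)\sigma^{-1}\max\varphi$.
\end{theorem}

For $\rho>2$, let $\|\cdot\|$ be the norm of $L^2(\nu)$, where
$$
\nu(dx)=\frac{x^{\rho-1}e^x}{(e^x-1)^2}\,dx,\quad x>0.
$$
Put $\|f\|_*=\min_c\|f-cx\|$ and $\partial f(x,y)=f(x)+f(y)-f(x+y)$, and define
$$
\tau=\inf\{\|f\|:\partial f\ge1\mbox{ a.e.}\},\qquad\tau_0=\|1\|_*.
$$

\begin{theorem}
If $\rho>2$, then $\tau>0$ and
$$
d(n)\sim\frac{p_b(n)}{\tau\sqrt{2\pi AL^\rho}},\qquad
M(n)\sim\frac{p_b(n)}{\tau_0\sqrt{2\pi AL^\rho}}.
$$
There is an absolute constant $c>0$ such that $\tau_0/\tau\ge e^{c\rho}$ for all large $\rho$.
\end{theorem}

The proof of Theorem 3 also applies to Rota's lattice. For real $u$, let
\begin{equation}\label{Phi}
\Phi(u)=\inf\left\{\sum_{i\in\mathbb Z}\left(\frac4e\right)^ix_i^2
+\frac{e^u}{\sqrt2}\sum_{m\in\mathbb Z}\left(\frac2e\right)^my_m^2\right\},
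\end{equation}
where the infimum is over real sequences with $x_i+x_j+y_{i+j}\ge1$ for all $i,j\in\mathbb Z$. This function is positive, finite and continuous.

\begin{theorem}
Define $r>0$ by $re^r=n$, and let $s=\lfloor er/4\rfloor$ and $u=er/4-s$. A maximum antichain of $\Pi_n$ has size
$$
(1+o(1))\,\frac{|\Pi_n|}{\sqrt{2\pi\,\Phi(u)\,r^s/s!}},\quad n\to\infty.
$$
\end{theorem}

{\it Remark.} Theorem 4 replaces the two constants in (\ref{canfield}) by one explicit function of $u$. Theorem 1 does not give the exact equality $d(n)=M(n)$. That equality remains open, as does the set of those $\rho>2$ for which $\tau=\tau_0$.

We work with the conditioning device of Fristedt [12] (see also [2]). The main step for Theorems 1 and 2 is to split a Poisson variable off the geometric multiplicity of each large part. The resulting ``free'' parts absorb the small ones. This writes the uniform measure exactly as a mixture of posets to which the product theorem of Harper and of Hsieh and Kleitman applies. We then show that almost all of these posets peak at almost the same level. For Theorems 3 and 4 we bound antichains from above by flows, and from below by level sets of linear statistics. The latter construction is that of Canfield and Harper [8]. The quadratic programs are analogues of the variance problem of Alekseev [1] and Engel [9] for direct powers of a poset.

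Section 2 contains the lemmas, including the decomposition. The theorems are proved in Section 3. Two technical estimates are deferred to the Appendix.

\section{Preliminary Results}

The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. We write $\Prob_n$ for the uniform measure on $\mathcal P_b(n)$ or $\Pi_n$, and $\E_n$ for its expectation.

A finite graded poset is \emph{normal} if the uniform distributions on any two consecutive ranks can be coupled so that the two elements are comparable. The following facts are classical. For the first see [13], and for both see [9; Sects. 4.5--4.6].

\begin{lemma}
(a) A direct product of normal posets with log-concave rank sizes is normal and has log-concave rank sizes.

(b) In a normal poset with ranks $Q_k$, every antichain $\mathcal A$ satisfies $\sum_k|\mathcal A\cap Q_k|/|Q_k|\le1$. Hence a union of $h$ antichains has at most as many elements as the $h$ largest ranks together. $\done$
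\end{lemma}

A \emph{flow} on $\mathcal P_b(n)$ or $\Pi_n$ assigns a real number to each pair $(\mu,\lambda)$ in which $\lambda$ arises from $\mu$ by one merge. In $\Pi_n$, a merge is the union of two blocks. Let $\Out(\mu)$ and $\In(\lambda)$ be the sums of these numbers over $\lambda$ and over $\mu$, respectively.

\begin{lemma}
(a) If $\mathcal A$ is an antichain and the flow is non-negative, or if $\mathcal A$ is a level and the flow is arbitrary, then
$$
\E_n(\Out\cdot1_{\mathcal A})\le\E_n(\Out-\In)_+ .
$$
(b) Suppose that a statistic $S_n$ drops by at least $1$ at every merge, and that $(S_n-a_n)/\sigma_n$ is asymptotically standard normal under $\Prob_n$, with $\sigma_n\to\infty$. Then some antichain $\{x\le S_n<x+1\}$ has probability at least $(1-o(1))/(\sigma_n\sqrt{2\pi})$.
\end{lemma}

{\it Proof.} (a) Let $\mathcal D$ consist of the elements that are $\le$ some element of an antichain $\mathcal A$. If $\mathcal A=\{K=k\}$, take $\mathcal D=\{K\ge k\}$ instead. No merge enters $\mathcal D$ from outside, so $\sum_{\mathcal D}(\Out-\In)$ is the total flow on the merges leaving $\mathcal D$. These include all merges that start in $\mathcal A$, and for a level there are no others.

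(b) Cover $[a_n-\epsilon\sigma_n,a_n+\epsilon\sigma_n]$ by at most $2\epsilon\sigma_n+1$ half-open unit intervals, choose the most probable one, and let $\epsilon\to0$. $\done$

\medskip
Now let $q=e^{-1/L}$. Under a measure $\Prob$, let the multiplicities $Z_t$ of the species be independent, with $\Prob(Z_t\ge m)=q^{|t|m}$. Put
$$
N=\sum_t|t|Z_t,\qquad K=\sum_tZ_t,\qquad Y_j=\sum_{|t|=j}Z_t.
$$
Then $\E N=n$ and $\Prob_n=\Prob(\,\cdot\mid N=n)$. The mean and variance of $Y_j$ are
$$
\mu_j=\frac{b_jq^j}{1-q^j},\qquad v_j=\frac{b_jq^j}{(1-q^j)^2}\le\frac{b_jL^2}{j^2}.
$$
We call the size ranges $(L,2L]$ and $(2L,3L]$ the \emph{windows}.

\begin{lemma}
(a) $\Prob(N=n)\asymp L^{-1-\rho/2}$. If $X\ge0$ is a function of the multiplicities outside one of the windows, and possibly of auxiliary randomness independent of that window, then $\E_nX\le C\,\E X$.

(b) Every statistic $S=\sum_ja_j(Y_j-\mu_j)$ satisfies $\E_nS^2\le C\,\E S^2$.

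(c) Let $f$ be continuous with compact support in $(0,\infty)$. Suppose that $a_j=f(j/L)+o(1)$ uniformly, and that $a_j=0$ for $j/L$ outside a fixed compact subset of $(0,\infty)$. Then, under $\Prob_n$, $S/\sqrt{AL^\rho}$ converges weakly to a centered normal variable with variance $\|f\|_*^2$.
\end{lemma}

{\it Proof.} Let $W$ be a window and $N_W=\sum_{j\in W}jY_j$. For $j\in W$,
$$
|\E e^{i\theta Y_j}|=\left(1+\frac{4q^j\sin^2(\theta/2)}{(1-q^j)^2}\right)^{-b_j/2}\le e^{-cb_j\sin^2(\theta/2)}.
$$
Also, $\sum_{j\in W}\sin^2(j\theta/2)\ge cL\min(1,L^2\theta^2)$ for $|\theta|\le\pi$. Therefore
\begin{equation}\label{decay}
|\E e^{i\theta N_W}|\le\exp\{-cL^\rho\min(1,L^2\theta^2)\},
\end{equation}
and Fourier inversion gives $\max_m\Prob(N_W=m)\le CL^{-1-\rho/2}$.

We have $\Var N\sim AL^{\rho+2}\int x^2\nu(dx)$, and $N$ is asymptotically normal by Lyapunov's theorem. Since (\ref{decay}) also bounds $|\E e^{i\theta N}|$, dominated convergence in the inversion formula yields $\Prob(N=n)\sim(2\pi\Var N)^{-1/2}$. Finally,
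$$
\E_nX\le\E X\cdot\max_m\Prob(N_W=m)/\Prob(N=n).
$$
This proves (a). For (b), split $S$ into its terms inside and outside the first window, and apply (a) to the square of each piece.

In (c), Lyapunov's theorem shows that $(S/\sqrt{AL^\rho},(N-n)/\sqrt{AL^{\rho+2}})$ is asymptotically normal under $\Prob$. The limiting covariance matrix is the Gram matrix of $f$ and $x$ in $L^2(\nu)$. Fix $y$ and consider $\E\exp\{iyS/\sqrt{AL^\rho}+i\theta N\}$. The phase $j\theta$ is now shifted by $\epsilon_j=O(L^{-\rho/2})$. Since $\sin^2((z+\epsilon)/2)\ge\frac12\sin^2(z/2)-\epsilon^2/4$ and $\sum_{j\in W}b_j\epsilon_j^2=O(1)$, a bound of the form (\ref{decay}) persists up to a constant factor. Inversion in $\theta$ and dominated convergence show that the limit under $\Prob_n$ is the law of the first Gaussian coordinate, given that the second is $0$. $\done$

\medskip
We now construct the decomposition, assuming $1\le\rho\le2$ until the end of Lemma 6. Put
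$$
B=\lfloor L/\log^4L\rfloor,\qquad H=\lceil3L\rceil,\qquad b^*=\min_{j>H}b_j\asymp L^{\rho-1}.
$$
A species $t$ is \emph{small} if $|t|\le B$. From here to the end of Lemma 6, sums and products over $t$ run over the small species.

The identity $(1-y)^{-1}=e^y\exp(\sum_{m\ge2}y^m/m)$ shows that a geometric variable with parameter $y$ is the sum of a Poisson variable with mean $y$ and an independent non-negative integer variable. Apply this to every species $(j,i)$ with $j>H$ and $i\le b^*$. The parts counted by the Poisson summands are called \emph{free}.

Assign each free part, independently, to a small species $t$ with probability proportional to $|t|^{-\rho}$. The numbers $R_t$ of free parts assigned to the various $t$ are independent Poisson variables. Since $\sum_t|t|^{-\rho}\asymp\log L$, their means satisfy
\begin{equation}\label{Rbar}
\bar R_t\asymp\frac{L^\rho}{|t|^\rho\log L},\qquad\bar R_t\ge c\log^3L.
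\end{equation}
List the parts assigned to $t$ in random order, and write the size of the $l$th one as
$$
H+1+e_{t,l}+|t|\,x_{t,l},\qquad0\le e_{t,l}<|t|,\quad x_{t,l}\ge0.
$$
Given $R_t$, the variables $Z_t,x_{t,1},\dots,x_{t,R_t}$ are independent and geometric with the \emph{same} parameter $q^{|t|}$. They are also independent of the residues $e_{t,l}$ and of the types. Put
$$
U_t=Z_t+x_{t,1}+\dots+x_{t,R_t}.
$$
Let $\F$ be the $\sigma$-field generated by the parts that are neither small nor free, the numbers $R_t$ and $U_t$, the residues $e_{t,l}$, and the types of the listed parts. Both $N$ and the number $K_0$ of parts of size greater than $B$ are $\F$-measurable. In particular, conditional laws given $\F$ are the same under $\Prob$ and $\Prob_n$. Define
$$
g_\F(k)=\Prob(K=k\mid\F),\qquad g_\F(I)=\sum_{k\in I}g_\F(k).
$$

\begin{lemma}
The sequence $g_\F$ is log-concave, and for every $h\ge1$,
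\begin{equation}\label{key}
\frac{d_h(n)}{p_b(n)}\le\E_n\max_{|I|=h}g_\F(I).
\end{equation}
\end{lemma}

{\it Proof.} Fix an atom of $\F$ with $N=n$. On this atom the array $(x_{t,l})$ is uniformly distributed on
$$
Q=\prod_tQ_t,\qquad Q_t=\{x\in\mathbb Z_{\ge0}^{R_t}:x_1+\dots+x_{R_t}\le U_t\},
$$
and it determines the partition. Order $Q$ coordinatewise. Raising $x_{t,l}$ by $1$ lowers $Z_t$ by $1$ and increases the size of one free part by $|t|$. This is a merge. Hence the map $Q\to\mathcal P_b(n)$ is strictly increasing, and the preimage of an antichain is an antichain. The ranks of $Q$ are the level sets of $K$.

If $R_t=0$, then $Q_t$ is a single point. Otherwise its rank sizes ${m+R_t-1\choose R_t-1}$, $0\le m\le U_t$, are log-concave. Give the step that raises the $l$th coordinate of $x$ the weight $x_l+1$. The total weight leaving an element of rank $m<U_t$ is $m+R_t$, and the total weight entering an element of rank $m+1$ is $m+1$. So $Q_t$ is normal.

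By Lemma 1, $g_\F$ is log-concave, and a union of $h$ antichains has conditional probability at most $\max_{|I|=h}g_\F(I)$. Averaging over the atoms gives (\ref{key}). $\done$

\medskip
Given $\F$, the small multiplicities $Z_t$ are independent, with means $U_t/(R_t+1)$. Let $\chi_t$ be the characteristic function of $Z_t-\E Z_t$, and let $\chi_{t,\F}$ be the conditional characteristic function of $Z_t-\E(Z_t\mid\F)$. Put
$$
G=\prod_t\chi_t,\qquad G_\F=\prod_t\chi_{t,\F},\qquad\Delta=\E(K\mid\F)-\E K.
$$
Thus $G_\F$ is the conditional characteristic function of $K-\E(K\mid\F)$. For a large constant $C_1$, let
\begin{equation}\label{eta}
\eta_t=C_1\sqrt{\frac{\log L}{\bar R_t}}\asymp\left(\frac{|t|}{L}\right)^{\rho/2}\log L,
\qquad\mbox{so that}\quad\max_t\eta_t=O(1/\log L).
\end{equation}
Let $\G\in\F$ be the event that, for all small $t$,
$$
\tfrac12\bar R_t\le R_t\le2\bar R_t,\qquad
\left|\frac{U_t}{(R_t+1)\E Z_t}-1\right|\le\eta_t.
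$$

\begin{lemma}
We have $\Prob_n(\G^c)=O(L^{-10})$ and
\begin{equation}\label{shift}
\E_n\Delta^2\le C\sum_{j>B}v_j+CL^2\sum_t\frac1{|t|^2\bar R_t}.
\end{equation}
On $\G$, for all small $t$ and $|\theta|\le\pi$,
\begin{equation}\label{chi}
|\chi_{t,\F}(\theta)-\chi_t(\theta)|\le C\eta_t\frac{L^2\theta^2}{|t|^2},\qquad
|\chi_{t,\F}(\theta)|+|\chi_t(\theta)|\le\frac{C|t|}{|t|+L|\theta|}.
\end{equation}
\end{lemma}

{\it Proof.} By (\ref{Rbar}), the condition on $R_t$ fails with $\Prob$-probability at most $2e^{-c\log^3L}$. Given $R_t$, the variable $U_t$ is a sum of $R_t+1$ independent geometric variables with common mean $\E Z_t\ge1$. When $R_t$ satisfies its condition, Bernstein's inequality shows that the condition on $U_t$ fails with probability at most $2e^{-c\eta_t^2\bar R_t}=2L^{-cC_1^2}$. There are $O(L^2)$ small species, and $\G$ does not involve the windows. So Lemma 3(a) gives the first claim when $C_1$ is large.

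Next,
$$
\Delta=(K_0-\E K_0)+\sum_t\left(\frac{U_t}{R_t+1}-\E Z_t\right).
$$
Lemma 3(b) applies to the first term. The second term does not involve the windows. Under $\Prob$ its summands are independent and centered, with variances
$$
\Var Z_t\cdot\E\frac1{R_t+1}\le\frac{L^2}{|t|^2\bar R_t}.
$$
Now (\ref{shift}) follows from Lemma 3(a). The bounds (\ref{chi}) are proved in the Appendix. $\done$

\begin{lemma}
As $n\to\infty$, $\E_n\Delta^2=o(\sigma^2)$ and, uniformly on $\G$,
$$
\sup_k\left|\sigma g_\F(k)-\varphi\left(\frac{k-\E(K\mid\F)}{\sigma}\right)\right|\to0.
$$
\end{lemma}

{\it Proof.} We have $L^2\sum_t|t|^{-2}=O(\sigma^2)$. So the second term of (\ref{shift}) is $O(\sigma^2/\log^3L)$. The first term is $O(L^2B^{\rho-2})$ if $\rho<2$, and $O(L^2\log\log L)$ if $\rho=2$. This proves the first claim.

Next, $\sum_t(Z_t-\E Z_t)/\sigma$ converges weakly under $\Prob$ to the density $\varphi$. For $\rho<2$, each $Z_t/L$ converges to $\xi_t/|t|$, and the terms with $|t|>J$ have total variance at most $\sum_{j>J}b_j/j^2$. For $\rho=2$, the variance $\sum_{j\le B}v_j$ is asymptotic to $\sigma^2$, and the third absolute central moments sum to $O(L^3)=o(\sigma^3)$. In both cases $\varphi$ is continuous.

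By (\ref{chi}), for fixed $y$,
$$
|G_\F(y/\sigma)-G(y/\sigma)|\le Cy^2\max_t\eta_t\to0\quad\mbox{on }\G.
$$
Hence, along any sequence of atoms in $\G$, the conditional law of $(K-\E(K\mid\F))/\sigma$ converges to $\varphi$. In particular $\max_kg_\F(k)\to0$.

Place the values $\log(\sigma g_\F(k))$ at the points $(k-\E(K\mid\F))/\sigma$, interpolate linearly and exponentiate. The result is a log-concave function. By unimodality, its integral over any interval differs from the corresponding mass of $g_\F$ by $O(\max g_\F)$. Log-concave densities that converge weakly to a continuous density converge to it uniformly [11; Prop. 2]. The second claim follows. $\done$

\medskip
The last lemma concerns $\Pi_n$. Let $re^r=n$ and $\ell_j=r^j/j!$. Under $\Prob$, let $Y_j$, $j\ge1$, now be independent Poisson variables with means $\ell_j$, and let $N=\sum_jjY_j$. Given $N=n$, the $Y_j$ are distributed as the numbers of blocks of size $j$ in a uniform element of $\Pi_n$ [2]. Here $\E N=n$ and $\Var N=(r^2+r)e^r$.

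\begin{lemma}
Let $J\subset[1,2r]$ be a set of integers that contains $\lfloor r\rfloor$ and $\lfloor r\rfloor+1$ and satisfies $\sum_{j\notin J}j^2\ell_j=o(r^2e^r)$. The law of $(Y_j)_{j\notin J}$ under $\Prob_n$ has a density with respect to its law under $\Prob$ that is bounded and tends to $1$ in probability.
\end{lemma}

{\it Proof.} Let $N_J=\sum_{j\in J}jY_j$. Then $|\E e^{i\theta N_J}|=\exp\{-\sum_{j\in J}\ell_j(1-\cos j\theta)\}$. For $|\theta|\le1/r$ this is at most $\exp(-cr^2e^r\theta^2)$. For $1/r\le|\theta|\le\pi$, use the two consecutive sizes next to $r$. They have $\ell_j\ge ce^r/\sqrt r$, and $2-\cos j\theta-\cos(j+1)\theta\ge c\theta^2$. This gives the bound $\exp(-ce^rr^{-5/2})$.

Together with Lyapunov's theorem, these bounds give uniform local limit theorems for $N_J$ and $N$. The two variances are asymptotically equal, and the difference $N-N_J$ has variance $o(\Var N)$. The density in question is $\Prob(N_J=n-z)/\Prob(N=n)$, evaluated at $z=N-N_J$, so the lemma follows. $\done$

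\section{Proofs of the Main Results}

{\it Proof of Theorem 2.} Put $\bar g(k)=\sigma^{-1}\varphi((k-\E K)/\sigma)$. The density $\varphi$ is continuous and log-concave, so it is bounded and uniformly continuous, and $\sum_k\bar g(k)\to1$. By Lemma 6, $\sigma\|g_\F-\bar g\|_\infty$ is bounded on $\G$ and tends to $0$ in $\Prob_n$-probability. Since $\sigma\Prob_n(\G^c)\to0$, we get
$$
\E_n\|g_\F-\bar g\|_\infty=o(1/\sigma).
$$
The sequence $g_\F$ has mass $1$ and $\bar g$ is tight on the scale $\sigma$. Hence also $\E_n\|g_\F-\bar g\|_1=o(1)$. Therefore, uniformly in $h$,
$$
\E_n\max_{|I|=h}|g_\F(I)-\bar g(I)|=o(\min(h/\sigma,1)).
$$
On the other hand, $\max_{|I|=h}\bar g(I)\ge c\min(h/\sigma,1)$. Using (\ref{key}) and the identity $\Prob_n(K\in I)=\E_ng_\F(I)$, we obtain
$$
(1-o(1))\max_{|I|=h}\bar g(I)\le\frac{M_h(n)}{p_b(n)}\le\frac{d_h(n)}{p_b(n)}\le(1+o(1))\max_{|I|=h}\bar g(I).
$$
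The case $h=1$ gives the formula for $d(n)$. $\done$

\medskip
{\it Proof of Theorem 1.} Here $b_j=1$, the species are the sizes, and $\sigma=L\sim\sqrt{6n}/\pi$. The characteristic function of $\varphi$ is
$$
\prod_{j\ge1}\frac{e^{-iy/j}}{1-iy/j}=e^{-i\gamma y}\Gamma(1-iy),
$$
where $\gamma$ is Euler's constant. So $\varphi$ is the centered Gumbel density. It has a unique maximum at $-\gamma$, with $\varphi(-\gamma)=1/e$ and $\varphi''(-\gamma)<0$. Theorem 2 now gives the formula for $d(n)$.

To get the error term, we use the fact that a displacement of the peak of $g_\F$ costs only its square. By (\ref{Rbar}), (\ref{eta}) and (\ref{shift}),
\begin{equation}\label{rates}
\eta:=\sum_{j\le B}\frac{\eta_j}{j^2}=O\left(\frac{\log L}{\sqrt L}\right),\qquad\E_n\Delta^2=O(L\log^4L).
\end{equation}
Work on $\G$ and write
$$
G_\F-G=\sum_{j\le B}(\chi_{j,\F}-\chi_j)\prod_{i<j}\chi_{i,\F}\prod_{j<i\le B}\chi_i .
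$$
In each term, at least six of the remaining factors have index at most $7$. So (\ref{chi}) gives, for $|\theta|\le\pi$,
\begin{equation}\label{Gbounds}
|G_\F(\theta)-G(\theta)|\le\frac{C\eta}{(1+L|\theta|)^4},\qquad|G(\theta)|\le\frac{C}{(1+L|\theta|)^4}.
\end{equation}
Define the real function
$$
\psi_\F(x)=\frac L{2\pi}\int_{-\pi}^\pi G_\F(\theta)e^{-i\theta Lx}\,d\theta,
$$
and define $\psi$ from $G$ in the same way. By Fourier inversion,
$$
Lg_\F(k)=\psi_\F\left(\frac{k-\E(K\mid\F)}{L}\right).
$$
For $m=0,1,2$, the bounds (\ref{Gbounds}) give $\|\psi_\F^{(m)}-\psi^{(m)}\|_\infty\le C\eta$. With dominated convergence they also give $\|\psi^{(m)}-\varphi^{(m)}\|_\infty\to0$.

Hence, for large $n$, there is a fixed interval around $-\gamma$ on which $\psi_\F''\le-c$, and which contains points $x_L$ and $x_\F$ of global maximum of $\psi$ and $\psi_\F$. Since $\psi'(x_L)=0$, we have $|\psi_\F'(x_L)|\le C\eta$, and so $|x_\F-x_L|\le C\eta$.

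Let $k^*$ be an integer nearest to $\E K+Lx_L$. It does not depend on $\F$, and
$$
\left|\frac{k^*-\E(K\mid\F)}{L}-x_\F\right|\le C\eta+\frac{|\Delta|+1}{L}.
$$
Since $\psi_\F'(x_\F)=0$ and $\|\psi_\F''\|_\infty\le C$, Taylor's formula gives
$$
L\max_kg_\F(k)\le\psi_\F(x_\F)\le Lg_\F(k^*)+C\left(\eta^2+\frac{\Delta^2+1}{L^2}\right)\quad\mbox{on }\G.
$$
Taking expectations and using (\ref{key}), (\ref{rates}) and Lemma 5, we arrive at
$$
\frac{d(n)}{p(n)}\le\Prob_n(K=k^*)+O\left(\frac{\log^4L}{L^2}\right)\le\frac{M(n)}{p(n)}+O\left(\frac{\log^4L}{L^2}\right).
$$
As $M(n)/p(n)\sim1/(eL)$, the proof is complete. $\done$

\medskip
{\it Proof of Theorem 3.} We begin with the upper bounds. Let $w$ be a continuous function with compact support in $\{(x,y):x,y>0,\ x\ne y\}$ and with $\iint w=1$. Define $h_w$ by
$$
h_w(x)\frac{\nu(dx)}{dx}=\int_0^\infty(w(x,y)+w(y,x))\,dy-\int_0^xw(y,x-y)\,dy.
$$
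Then $h_w$ is continuous with compact support in $(0,\infty)$, and $\langle f,h_w\rangle=\iint w\,\partial f$ for $f\in L^2(\nu)$. In particular, $\langle1,h_w\rangle=1$ and $\langle x,h_w\rangle=0$. So $\tau>0$ and $\|h_w\|_*=\|h_w\|$.

We build a flow from $w$. Let $w_{ij}=L^{-2}w(i/L,j/L)$, so that $\sum w_{ij}\to1$. Since $\mu_j/(\mu_j+b_j)=q^j$, we may put
$$
m_{ij}=\mu_i\mu_j(\mu_{i+j}+b_{i+j})=\mu_{i+j}(\mu_i+b_i)(\mu_j+b_j).
$$
Take $i\ne j$, species $t,t',t''$ of sizes $i,j,i+j$, and $\kappa\in\mathcal P_b(n-i-j)$. Add to the flow from $\kappa\cup\{t,t'\}$ to $\kappa\cup\{t''\}$ the amount
$$
\frac{w_{ij}}{m_{ij}}(Z_t(\kappa)+1)(Z_{t'}(\kappa)+1)(Z_{t''}(\kappa)+1).
$$
Summing over the types gives
$$
\Out=\sum_{i,j}\frac{w_{ij}}{m_{ij}}Y_iY_j(Y_{i+j}+b_{i+j}),\qquad
\In=\sum_{i,j}\frac{w_{ij}}{m_{ij}}Y_{i+j}(Y_i+b_i)(Y_j+b_j).
$$

All sizes that occur are of order $L$, so their $\mu_j$, $v_j$ and $b_j$ are of order $L^{\rho-1}$. By Bernstein's inequality and Lemma 3(a), the deviations $\hat Y_j=Y_j-\mu_j$ of these sizes are all at most $L^{(\rho-1)/2}\log L$ in absolute value, except on an event of $\Prob_n$-probability $O(e^{-c\log^2L})$. This event is negligible, because $\Out$ and $\In$ are bounded by a power of $n$. Outside it, $\Out=1+o(1)$. Moreover, since $1/\mu_j-1/(\mu_j+b_j)=1/v_j$,
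$$
\Out-\In=\sum_{i,j}w_{ij}\left(\frac{\hat Y_i}{v_i}+\frac{\hat Y_j}{v_j}-\frac{\hat Y_{i+j}}{v_{i+j}}\right)+O(L^{1-\rho}\log^2L).
$$
The error is $o(L^{-\rho/2})$, because $\rho>2$. The main term equals $(AL^\rho)^{-1}\sum_ja_j\hat Y_j$, with $a_j=h_w(j/L)+o(1)$. Lemma 3(c) gives its limit law and Lemma 3(b) gives uniform integrability. Thus
$$
\E_n(\Out-\In)_+\sim\frac{\|h_w\|}{\sqrt{2\pi AL^\rho}}.
$$
By Lemma 2(a), this is an asymptotic upper bound for $d(n)/p_b(n)$ if $w\ge0$, and for $M(n)/p_b(n)$ for every $w$.

It remains to choose $w$. Let $h$ be the element of least norm in the closure of the convex set $\{h_w:w\ge0\}$. It is non-zero, since $\langle1,h\rangle=1$. The function $f=h/\|h\|^2$ satisfies $\langle f,h_w\rangle\ge1$ for all $w\ge0$. Hence $\partial f\ge1$ a.e., and so $\|h\|=1/\|f\|\le1/\tau$.

If the sign of $w$ is unrestricted, the set $\{h_w\}$ is affine, and the same argument gives $\partial f=1$ a.e. By Cauchy's functional equation, $f=1-cx$ a.e. for some real $c$, so $\|h\|\le1/\tau_0$. Both upper bounds follow.

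For the lower bounds, let $f\in L^2(\nu)$ satisfy $\partial f\ge1$ a.e. For $0<\epsilon<1/2$, put
$$
f_\epsilon(x)=\frac1\epsilon\int_{1-\epsilon}^1f(zx)\,dz.
$$
This function is continuous. By Fubini's theorem $\partial f_\epsilon\ge1$ a.e., and hence everywhere. So $\sum_jf_\epsilon(j/L)Y_j$ drops by at least $1$ at each merge. We show in the Appendix that $f_\epsilon\to f$ in $L^2(\nu)$, and that for every $\delta\in(0,1)$
\begin{equation}\label{tails}
\sum_{j/L\notin[\delta,1/\delta]}f_\epsilon(j/L)^2v_j\le C_\epsilon L^\rho\int_{x\notin[\delta,1/(2\delta)]}f^2\,d\nu .
\end{equation}
By (\ref{tails}), Lemma 3(b) and a continuous cutoff, the conclusion of Lemma 3(c) holds for $a_j=f_\epsilon(j/L)$. We have $0<\|f_\epsilon\|_*\le\|f_\epsilon\|$, so Lemma 2(b) gives
$$
d(n)\ge(1-o(1))\frac{p_b(n)}{\|f_\epsilon\|\sqrt{2\pi AL^\rho}}.
$$
Now let $\epsilon\to0$ and take the infimum over $f$. For $f=1$ the statistic is $K$ and the limiting variance is $\tau_0^2$. This gives the lower bound for $M(n)$.

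Finally, let $\rho\to\infty$. From $\nu(dx)=\sum_{m\ge1}mx^{\rho-1}e^{-mx}dx$ we get
$$
\tau_0^2=\Gamma(\rho)\left(\zeta(\rho-1)-\frac{\rho\,\zeta(\rho)^2}{(\rho+1)\zeta(\rho+1)}\right)\sim\frac{\Gamma(\rho)}{\rho}.
$$
The function $f(x)=1-\lfloor3x/(2\rho)\rfloor$ satisfies $\partial f\ge1$ and $|f(x)|\le1+3x/(2\rho)$, and it vanishes on $[2\rho/3,4\rho/3)$. By Chernoff's bound for the gamma distribution, the term $m=1$ contributes at most $e^{-c\rho}\Gamma(\rho)$ to $\|f\|^2$. The other terms contribute $O(2^{-\rho}\Gamma(\rho))$. Hence $\tau_0/\tau\ge e^{c\rho}$ for large $\rho$. $\done$

\medskip
{\it Proof of Theorem 4.} Passing to a subsequence, we may assume that $u$ converges; we keep the letter $u$ for its limit. By Stirling's formula, for fixed $i$ and $m$,
\begin{equation}\label{ell}
\frac{\ell_{s+i}}{\ell_s}\to\left(\frac4e\right)^i,\qquad
\frac{\ell_{2s+m}}{\ell_s}\to\frac{e^u}{\sqrt2}\left(\frac2e\right)^m,\qquad
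\ell_s\asymp\frac{e^{(e\log2)r/2}}{\sqrt r}.
\end{equation}
Note that $0.9<(e\log2)/2<1$.

Fix an integer $D\ge1$. Let $\Phi_D$ be the minimum in (\ref{Phi}) when we keep only the variables $x_i$, $-D\le i\le2D$, and $y_m$, $-2D\le m\le D$, and only the constraints with $i,j\ge-D$ and $i+j\le D$. Projecting each variable onto $[0,1]$ preserves the constraints, so the minimizer $(x,y)$ has entries in $[0,1]$.

Extend this minimizer by $x_i=1$ for $i<-D$, by $y_m=1$ for $m>D$, and by zeros elsewhere. The result is feasible for (\ref{Phi}). Thus $\Phi_D\le\Phi(u)\le\Phi_D+O(e^{-cD})$.

Let $J=\{j:s+2D<j<2s-2D\}$. The terms $\ell_j$ decay geometrically as $j$ moves away from $J$ on either side. So $\sum_{j\notin J}j^2\ell_j=O_D(r^2\ell_s)=o(r^2e^r)$, and Lemma 7 applies. All statistics below depend only on $(Y_j)_{j\notin J}$. By that lemma, their weak limits under $\Prob$ and $\Prob_n$ agree, and the moments of their absolute values under $\Prob_n$ are at most $C$ times those under $\Prob$.

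For the upper bound, let $w=(w_{ij})$ be a probability vector on the retained constraints. Let $h_w$ represent the functional $\sum w_{ij}(x_i+x_j+y_{i+j})$ in the inner product given by the quadratic form in (\ref{Phi}). Choose $w$ to minimize $\|h_w\|$. As in the previous proof, $h_w/\|h_w\|^2$ is then feasible, so $\|h_w\|^2\le1/\Phi_D$.

For each ordered pair of distinct blocks of sizes $k=s+i$ and $l=s+j$, add $w_{ij}/(\ell_k\ell_l)$ to the flow along their merge. Since ${k+l\choose k}\ell_{k+l}=\ell_k\ell_l$,
$$
\Out=\sum_{i,j}w_{ij}\frac{Y_k(Y_l-1_{k=l})}{\ell_k\ell_l},\qquad
\In=\sum_{i,j}w_{ij}\frac{Y_{k+l}}{\ell_{k+l}}.
$$
Put $\hat Y_k=Y_k-\ell_k$. Except on an event of probability $O(e^{-c\log^2n})$, the finitely many deviations involved are at most $\sqrt{\ell_s}\log n$ in absolute value. Then $\Out=1+o(1)$ and
$$
\Out-\In=\sum_{i,j}w_{ij}\left(\frac{\hat Y_k}{\ell_k}+\frac{\hat Y_l}{\ell_l}-\frac{\hat Y_{k+l}}{\ell_{k+l}}\right)+O\left(\frac{\log^2n}{\ell_s}\right).
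$$
By (\ref{ell}), the main term is asymptotically normal with variance $(\|h_w\|^2+o(1))/\ell_s$, and the error is $o(\ell_s^{-1/2})$. Lemma 2(a) shows that every antichain has probability at most $(1+o(1))(2\pi\Phi_D\ell_s)^{-1/2}$.

For the lower bound, call a size $j$ \emph{low} if $j<s-D$, \emph{high} if $j>2s+D$, and \emph{medium} otherwise. On medium sizes, use the minimizer to define $f_{s+i}=x_i$ and $f_{2s+m}=-y_m$, and let $f_j=0$ for $j\in J$. Let $f_j=3$ for low $j$ and $f_j=1-4j/s$ for high $j$. For large $n$ we have $f_i+f_j-f_{i+j}\ge1$ for all $i,j\ge1$, as the following three cases show.
\begin{itemize}
\item If $i$ is low, then $f_i=3$, while $f_{i+j}\le f_j+2$ holds for every $j$.
\item If neither size is low and $i+j$ is medium, the inequality is one of the retained constraints.
\item If neither size is low and $i+j$ is high, use $f_i\ge1-4i/s$ and $f_j\ge1-4j/s$.
\end{itemize}
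So $S=\sum_jf_jY_j$ drops by at least $1$ at each merge. By (\ref{ell}) and the geometric decay of $\ell_j$,
$$
\Var S=\sum_jf_j^2\ell_j=(\Phi_D+O(e^{-cD})+o(1))\ell_s,\qquad\sum_j|f_j|^3\ell_j=O(\ell_s).
$$
Thus $S$ is asymptotically normal. Lemma 2(b) gives an antichain of probability at least $(1-o(1))(2\pi\Var S)^{-1/2}$. Letting $D\to\infty$ in the two bounds completes the proof. $\done$

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

{\it Proof of (\ref{chi}).} Fix a small $t$ and an atom in $\G$. Write $R,U,\eta$ for $R_t,U_t,\eta_t$, and put $\alpha=|t|/L$. By (\ref{eta}) and $\rho\le2$, both $\alpha$ and $1/R$ are $O(\eta)$. Since $\E Z_t=\alpha^{-1}(1+O(\alpha))$, the definition of $\G$ gives $U=R\alpha^{-1}(1+O(\eta))$. Therefore
$$
\beta:=\sum_{i=1}^R\frac1{U+i}=\alpha(1+O(\eta)).
$$
Given $\F$, the variable $Z_t$ is one coordinate of a uniform vector of $R+1$ non-negative integers with sum $U$. So, for $m\ge0$,
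$$
T(m):=\Prob(Z_t\ge m\mid\F)=\prod_{i=1}^R\left(1-\frac m{U+i}\right)_+\le e^{-\beta m}.
$$
For $m\le U/2$ we also have $T(m)\ge\exp\{-\beta m-C(\alpha m)^2/R\}$. For $m>U/2$ we have $\alpha m\ge cR$, so both $T(m)$ and $e^{-\alpha m}$ are at most $e^{-cR}e^{-\alpha m/2}$. In either case
\begin{equation}\label{tailcomp}
|T(m)-e^{-\alpha m}|\le C\eta e^{-\alpha m/2}.
\end{equation}

Let $X$ have the conditional law of $Z_t$, let $X'$ have its law under $\Prob$, and let $a,a'$ be their means. By (\ref{tailcomp}), $|a-a'|\le C\eta/\alpha$, and both means are $O(1/\alpha)$. The function $\omega(z)=e^{i\theta z}-1-i\theta z$ satisfies $|\omega'(z)|\le\theta^2|z|$, and
$$
\chi_{t,\F}(\theta)-\chi_t(\theta)=\E\omega(X-a)-\E\omega(X'-a').
$$
Summation by parts and (\ref{tailcomp}) give
$$
|\E\omega(X-a)-\E\omega(X'-a)|\le C\eta\theta^2\sum_{m\ge1}(m+a)e^{-\alpha m/2}\le C\eta\theta^2/\alpha^2.
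$$
Furthermore,
$$
|\E\omega(X'-a)-\E\omega(X'-a')|\le\theta^2|a-a'|(a+2a')\le C\eta\theta^2/\alpha^2.
$$
This proves the first bound.

The point probabilities of $X$ and of $X'$ are non-increasing. Their first terms, $R/(U+R)$ and $1-e^{-\alpha}$, are $O(\alpha)$. By Abel summation, each characteristic function has modulus at most $C\alpha/|1-e^{i\theta}|$. It is also at most $1$, and the second bound follows. $\done$

\medskip
{\it Proof of (\ref{tails}).} The density of $\nu$ is $\nu'(x)=x^{\rho-1}/(4\sinh^2(x/2))$. Hence $\nu'(y)\le C\nu'(x)$ whenever $y/2\le x\le y$. So the dilations $f\mapsto f(z\,\cdot)$, $1/2\le z\le1$, are uniformly bounded on $L^2(\nu)$. Approximating $f$ by continuous functions with compact support, we see that $f_\epsilon\to f$ in $L^2(\nu)$.

Next, $v_j\le CL^{\rho-1}\nu'(j/L)$. The Cauchy--Schwarz inequality gives
$$
f_\epsilon(j/L)^2v_j\le\frac L{\epsilon j}\,v_j\int_{j/(2L)}^{j/L}f^2\,dx\le\frac{CL^\rho}{\epsilon j}\int_{j/(2L)}^{j/L}f^2\,d\nu .
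$$
For each $x>0$, the sum of $1/j$ over $Lx\le j\le2Lx$ is at most $2$. Summing over $j/L\notin[\delta,1/\delta]$ yields (\ref{tails}). $\done$

\end{document}
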